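\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Bin}{\{0,1\}}
\newcommand{\BSeq}{\Bin^{*}}
\newcommand{\Cantor}{\Bin^{\Nat}}
\newcommand{\UInt}{[0,1]}
\newcommand{\lh}[1]{\lvert #1\rvert}
\newcommand{\Reg}{\lh{\UInt}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\nil}{\langle\,\rangle}
\newcommand{\imp}{\,\rightarrow\,}
\newcommand{\defeql}{\stackrel{\textup{def}}{=}}
\newcommand{\DFT}{\mathrm{DFT}}
\newcommand{\UCc}{\mathrm{UC_{c}}}
\newcommand{\UCTc}{\mathrm{UCT_{c}}}
\newcommand{\UCTcC}{\mathrm{UCT_{c}^{C}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
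\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{A short proof that the decidable fan theorem is equivalent to
uniform continuity with continuous moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujiwara and Kawai proved that the decidable fan theorem $(\DFT)$ is
constructively equivalent to the uniform continuity of all real-valued
functions on the unit interval that have a continuous modulus. We give a
short, self-contained proof, which also covers the corresponding
principles for the Cantor space. In one direction, dyadic intervals
replace the ternary spread. In the other, we attach a tent function to
each node that a given bar has not yet reached, and take the maximum of
the tents. A single inequality shows both that this maximum respects the
equality of real numbers and that it has a continuous modulus. Choice is
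used only to take least witnesses of decidable properties.
\medskip

\noindent\textsl{Keywords:} Constructive reverse mathematics; Fan
theorem; Uniform continuity; Continuous modulus\\[3pt]
\noindent\textsl{MSC2010:} 03F60; 03B30; 26E40
\end{abstract}

\section{Introduction}\label{sec:Intro}

The fan theorem has been tied to uniform continuity since Brouwer's work
on the unit continuum~\cite{Brouwer}. For the decidable fan theorem
($\DFT$), the tie becomes an equivalence if continuous functions come with
suitable extra information. Loeb~\cite{Loeb} established this for
functions on $\UInt$ given by codes, and Berger~\cite{Berger05} for the
following principle:
\begin{description}
\item[($\UCc$)] If $f\colon\Cantor\to\Nat$ has a continuous modulus, then
$f$ is uniformly continuous.
\end{description}
Fujiwara and Kawai~\cite{FK} considered two real-valued analogues:
\begin{description}
\item[($\UCTcC$)] If $f\colon\Cantor\to\Real$ has a continuous modulus,
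then $f$ is uniformly continuous.
\item[($\UCTc$)] If $f\colon\UInt\to\Real$ has a continuous modulus, then
$f$ is uniformly continuous.
\end{description}
A function with a modulus is pointwise continuous, so we omit that
hypothesis. Their main theorem \cite[Theorems 5.18 and 5.19]{FK} says that
$\UCTc$, like the other two principles, is equivalent to $\DFT$.

Their proof represents $\UInt$ by a ternary spread, and it passes through
a second notion of modulus and the fan theorem for ternary trees. Its
longest part derives $\DFT$ from $\UCTc$. As in Loeb~\cite{Loeb} and
Bridges and Diener~\cite{BD}, a bar is turned into a function that is
constant on certain intervals of Cantor's middle-third construction and
linear across the gaps. A value in a gap depends on two neighbouring
branches of the tree, and equal real numbers may select different
branches. Six preliminary results are devoted to these branches, and
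separate case analyses then show that the function is well defined and
has a continuous modulus.

In this paper, we prove the same theorem without this apparatus. To derive
$\UCTc$ from $\DFT$, we only have to place one \emph{rational} number in a
dyadic interval, so we need no representation of arbitrary real numbers by
paths (Section~\ref{sec:Forward}). For the converse, we replace
interpolation by a maximum of tent functions
(Section~\ref{sec:Converse}). A real number still selects a branch, but
the branch only tells us where the maximum may be cut off. Hence we never
have to compare two branches selected by different real numbers or by
different representatives of the same one.

Several ingredients are known. The bar in Lemma~\ref{lem:Bound} and the
derivation of $\DFT$ from $\UCc$ are Berger's~\cite{Berger05} (see also
\cite[Proposition 7]{Berger20}), and real-valued functions with continuous
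moduli are also treated by Diener~\cite[Section 3.3]{Diener}. Dyadic
intervals are used in the standard proof of the Heine--Borel theorem from
weak K\"onig's lemma \cite[Section IV.1]{Simpson}. Transferring a bar to
$\UInt$ along a Cantor set goes back at least to Julian and
Richman~\cite{JR}. Our branch $\gamma_x$ is a variant of the one in
\cite{Loeb,FK}, and locally finite families of spikes are familiar from
recursive counterexamples \cite[Chapter IV]{Beeson}. Our contribution is
to combine these ideas so that the gluing problem does not arise.

There are also indirect routes to the theorem. One can combine Loeb's
result with the comparison of codes and moduli in \cite[Section 6]{FK}.
For the harder direction, one can start from the positive function
associated with a bar in \cite{JR,BS} and find a continuous modulus for
its reciprocal. Both routes need a construction of a function from a bar,
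followed by a further argument about moduli. The proof below is direct and
uses none of these results.

We argue informally in Bishop's constructive mathematics~\cite{Bishop}.
Choice occurs only when we take the least number with a decidable
property, in Lemma~\ref{lem:Bound} and
Propositions~\ref{prop:Cantor} and~\ref{prop:Converse}. These steps are
covered by the quantifier-free choice $\mathrm{QF\text{-}AC}^{1,0}$
allowed in~\cite{FK}.

\begin{notation}
We use $s,t,u$ for elements of $\BSeq$, and $\alpha,\beta$ for elements of
$\Cantor$. The symbols $\nil$, $\lh{s}$, and $s*t$ stand for the empty
sequence, length, and concatenation. The first $n$ terms of a sequence
$\alpha$ form $\overline{\alpha}n$, and $\widehat{s}$ is $s$ followed by
infinitely many zeros. Every finite sequence counts as an initial segment
of itself.
\end{notation}

\section{Real numbers and bars}\label{sec:Prelim}

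As in \cite[Section 2.2]{FK}, we represent real numbers by \emph{regular
sequences}. These are the sequences $x=\seq{x_n}_{n\in\Nat}$ of rationals
with $|x_n-x_{n+1}|\le 2^{-(n+1)}$ for all $n$. Two of them are equal as
real numbers, written $x\simeq y$, if $|x_{n+1}-y_{n+1}|\le 2^{-n}$ for
all $n$. A function on $\UInt$ must respect $\simeq$. We use the
elementary properties of arithmetic, order, and finite maxima and minima,
together with the estimate
\[
  |x-x_n|\le 2^{-n}.
\]

\begin{definition}
A set $B\subseteq\BSeq$ is a \emph{bar} if every $\alpha\in\Cantor$ has an
initial segment in $B$. The bar is \emph{uniform} if there is an $N$ such
that every $u\in\Bin^{N}$ has an initial segment in $B$. The principle
$\DFT$ asserts that all decidable bars are uniform.
\end{definition}

\section{Functions on the Cantor space}\label{sec:Cantor}

We begin with the two principles for $\Cantor$. The lemma of this section
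will also serve for the unit interval.

\begin{definition}
A function $g\colon\Cantor\to\Nat$ is a \emph{modulus} of
$f\colon\Cantor\to\Nat$ if
\[
  \overline{\alpha}g(\alpha)=\overline{\beta}g(\alpha)
  \imp f(\alpha)=f(\beta)
\]
for all $\alpha,\beta$. We call $f$ \emph{uniformly continuous} if it has
a constant modulus, and \emph{continuous} if for each $\alpha$ there is an
$n$ such that $\overline{\alpha}n=\overline{\beta}n$ implies
$f(\alpha)=f(\beta)$ for all $\beta$.

A sequence of functions $g_k\colon\Cantor\to\Nat$ is a \emph{modulus} of
$f\colon\Cantor\to\Real$ if
\[
  \overline{\alpha}g_k(\alpha)=\overline{\beta}g_k(\alpha)
  \imp |f(\alpha)-f(\beta)|\le 2^{-k}
\]
for all $k,\alpha,\beta$. The modulus is \emph{continuous} if every $g_k$
is. We call $f$ \emph{uniformly continuous} if it has a modulus of the
form $g_k(\alpha)=\omega(k)$ for some $\omega\colon\Nat\to\Nat$.
\end{definition}

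\begin{lemma}\label{lem:Bound}
Assume $\DFT$, and let $G_k\colon\Cantor\to\Nat$ $(k\in\Nat)$ be a
sequence of continuous functions. Then there is $\omega\colon\Nat\to\Nat$
such that every $u\in\Bin^{\omega(k)}$ has an initial segment $s$ with
$G_k(\widehat{s})\le\lh{s}$.
\end{lemma}
\begin{proof}
The set $B_k\defeql\{s\mid G_k(\widehat{s})\le\lh{s}\}$ is decidable. It
is a bar, because for each $\alpha$ we have
$G_k(\widehat{\overline{\alpha}n})=G_k(\alpha)\le n$ for all large $n$. By
$\DFT$, there is an $N$ such that every $u\in\Bin^{N}$ has an initial
segment in $B_k$. This property of $k$ and $N$ is decidable, so we may let
$\omega(k)$ be the least such $N$.
\end{proof}

\begin{proposition}\label{prop:Cantor}
$\DFT$, $\UCTcC$, and $\UCc$ are equivalent.
\end{proposition}
\begin{proof}
($\DFT\to\UCTcC$) Let $g$ be a continuous modulus of
$f\colon\Cantor\to\Real$, and apply Lemma~\ref{lem:Bound} to
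$G_k\defeql g_{k+1}$. If
$\overline{\alpha}\omega(k)=\overline{\beta}\omega(k)$, then $\alpha$ and
$\beta$ have a common initial segment $s$ with
$g_{k+1}(\widehat{s})\le\lh{s}$. Thus $f(\alpha)$ and $f(\beta)$ are both
within $2^{-(k+1)}$ of $f(\widehat{s})$, and so within $2^{-k}$ of each
other.

($\UCTcC\to\UCc$) Regard a function into $\Nat$ as real-valued, with the
same modulus for every $k$. Natural numbers at distance at most $1/2$ are
equal.

($\UCc\to\DFT$) Given a decidable bar $B$, let $f(\alpha)$ be the least
$n$ with $\overline{\alpha}n\in B$. Then $f$ is its own modulus, and in
particular continuous. By $\UCc$, it has a constant modulus $n$, so it is
bounded by $\max\{f(\widehat{s})\mid s\in\Bin^{n}\}$. Hence $B$ is
uniform.
\end{proof}

\section{Functions on the unit interval}\label{sec:Interval}

\subsection{Continuous moduli}

Write $\Reg$ for the set of regular sequences $x$ with $0\le x\le 1$,
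equipped with termwise equality. Thus a function on $\Reg$ need not
respect $\simeq$. The following notions are those of~\cite{FK}.

\begin{definition}
A function $g\colon\Reg\to\Nat$ is \emph{continuous} if for each $x$ there
is an $n$ such that $\overline{x}n=\overline{y}n$ implies $g(x)=g(y)$ for
all $y\in\Reg$. A \emph{continuous modulus} of $f\colon\UInt\to\Real$ is a
sequence of continuous functions $g_k\colon\Reg\to\Nat$ such that
\begin{equation}\label{eq:Modulus}
  |x-y|\le 2^{-g_k(x)}\imp|f(x)-f(y)|\le 2^{-k}
\end{equation}
for all $k,x,y$. We call $f$ \emph{uniformly continuous} if
\eqref{eq:Modulus} holds with $\omega(k)$ in place of $g_k(x)$, for some
$\omega\colon\Nat\to\Nat$.
\end{definition}

\subsection{From $\DFT$ to $\UCTc$}\label{sec:Forward}

For $s\in\BSeq$ and $\alpha\in\Cantor$, put
\[
  p_s\defeql\sum_{i<\lh{s}}s_i2^{-(i+1)},\qquad
  D_s\defeql[p_s,\,p_s+2^{-\lh{s}}],\qquad
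  \Phi(\alpha)\defeql\seq{p_{\overline{\alpha}n}}_{n\in\Nat}.
\]
Then $\Phi(\alpha)\in\Reg$, its $n$-th term depends only on
$\overline{\alpha}n$, and $\Phi(\widehat{s})\simeq p_s$.

\begin{proposition}\label{prop:Forward}
$\DFT$ implies $\UCTc$.
\end{proposition}
\begin{proof}
Let $g$ be a continuous modulus of $f\colon\UInt\to\Real$. The functions
$G_k(\alpha)\defeql g_{k+1}(\Phi(\alpha))+2$ are continuous; let $\omega$
be given by Lemma~\ref{lem:Bound}.

Suppose that $x,y\in\UInt$ and $|x-y|\le 2^{-\omega(k)}$. The number
$r\defeql\max\{0,\min\{1,x_{\omega(k)}\}\}$ is within $2^{-\omega(k)}$ of
$x$. Being rational, it lies in $D_u$ for some $u\in\Bin^{\omega(k)}$.
Take an initial segment $s$ of $u$ with $G_k(\widehat{s})\le\lh{s}$, and
put $z\defeql\Phi(\widehat{s})$. Since $r\in D_u\subseteq D_s$, both
$|z-x|$ and $|z-y|$ are at most
\[
  2^{-\lh{s}}+2\cdot2^{-\omega(k)}\le 3\cdot2^{-\lh{s}}
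  \le 2^{-g_{k+1}(z)}.
\]
Hence $f(x)$ and $f(y)$ are both within $2^{-(k+1)}$ of $f(z)$, and so
$|f(x)-f(y)|\le 2^{-k}$.
\end{proof}

\subsection{From $\UCTc$ to $\DFT$}\label{sec:Converse}

Define rational intervals $J_s=[a_s,b_s]$ by recursion: $J_{\nil}$ is
$\UInt$, and $J_{s*\seq{0}}$ and $J_{s*\seq{1}}$ are the first and the
last quarter of $J_s$. Thus $J_s$ has length $4^{-\lh{s}}$. Let $c_s$ be
its midpoint, and define the \emph{tent} $h_s\colon\UInt\to\Real$ by
\[
  h_s(y)\defeql 8^{\lh{s}}\min\{y-a_s,\;b_s-y\}.
\]
It has Lipschitz constant $8^{\lh{s}}$ and height
$h_s(c_s)\simeq2^{\lh{s}-1}$, and $h_s(y)\le0$ if $y\le a_s$ or
$y\ge b_s$.

A sequence $x$ of rationals determines a branch $\gamma_x\in\Cantor$ by
the recursion
\[
  \gamma_x(i)\defeql
  \begin{cases}
    0&\text{if $x_{2i+3}\le c_s$, where $s=\overline{\gamma_x}i$},\\
    1&\text{otherwise}.
  \end{cases}
\]
The next lemma says that, near $x$, the tents off this branch can be
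ignored.

\begin{lemma}\label{lem:Tent}
Let $x,y\in\Reg$ satisfy $|x-y|\le 2^{-(2n+1)}$. If $\lh{t}\ge n$ and $t$
does not extend $\overline{\gamma_x}n$, then $h_t(y)\le0$.
\end{lemma}
\begin{proof}
Let $i<n$ be least with $t_i\ne\gamma_x(i)$, and put
$s\defeql\overline{\gamma_x}i$. We have
\[
  |y-x_{2i+3}|\le 2^{-(2n+1)}+2^{-(2i+3)}\le 4^{-(i+1)},
\]
which is a quarter of the length of $J_s$. If $\gamma_x(i)=0$, then $t$
extends $s*\seq{1}$, and $y\le c_s+4^{-(i+1)}=a_{s*\seq{1}}\le a_t$. If
$\gamma_x(i)=1$, then $t$ extends $s*\seq{0}$, and
$y\ge c_s-4^{-(i+1)}=b_{s*\seq{0}}\ge b_t$.
\end{proof}

\begin{proposition}\label{prop:Converse}
$\UCTc$ implies $\DFT$.
\end{proposition}
\begin{proof}
Let $B$ be a decidable bar, and let $T$ be the decidable set of those $t$
which have no initial segment in $B$. Put
\begin{align*}
  F_n(y)&\defeql
    \max\bigl(\{0\}\cup\{h_t(y)\mid t\in T,\ \lh{t}<n\}\bigr),\\
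  N(x)&\defeql\text{the least $n$ such that $\overline{\gamma_x}n\in B$},\\
  f(x)&\defeql F_{N(x)}(x).
\end{align*}
Each $F_n$ is a maximum of finitely many functions and has Lipschitz
constant $8^n$. The function $N\colon\Reg\to\Nat$ is continuous, because
$N(y)=N(x)$ whenever $y$ agrees with $x$ up to the index $2N(x)+1$.

Suppose that $|x-y|\le 2^{-(2N(x)+1)}$. No element of $T$ extends
$\overline{\gamma_x}N(x)$, so Lemma~\ref{lem:Tent} gives
\begin{equation}\label{eq:Cut}
  F_m(y)\simeq F_{N(x)}(y)\qquad\text{for all $m\ge N(x)$}.
\end{equation}
Applied to the pair $(y,y)$, this also shows that
\begin{equation}\label{eq:Stable}
  F_m(y)\simeq f(y)\qquad\text{for all $y\in\Reg$ and $m\ge N(y)$}.
\end{equation}
Taking $m=\max\{N(x),N(y)\}$ in both, we get $f(y)\simeq F_{N(x)}(y)$.
Therefore
\begin{equation}\label{eq:Lipschitz}
  |x-y|\le 2^{-(2N(x)+1)}\imp|f(x)-f(y)|\le 8^{N(x)}|x-y|.
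\end{equation}
By \eqref{eq:Lipschitz}, $f$ respects $\simeq$, and
$g_k(x)\defeql 3N(x)+k+1$ is a continuous modulus of $f$.

By $\UCTc$, the function $f$ is uniformly continuous, say with modulus
$\omega$. We have $f(0)\simeq0$, since $h_t(0)\le0$ for all $t$. Dividing
$[0,y]$ into $2^{\omega(0)}$ equal parts, we obtain
$f(y)\le2^{\omega(0)}$ for all $y\in\UInt$. For $t\in T$, it follows from
\eqref{eq:Stable} with $m$ large that
\[
  2^{\lh{t}-1}\simeq h_t(c_t)\le f(c_t)\le 2^{\omega(0)}.
\]
Thus $T$ has no element of length $\omega(0)+2$. As $B$ is decidable,
every sequence of that length has an initial segment in $B$.
\end{proof}

This completes the proof of the theorem of Fujiwara and Kawai.

\begin{theorem}\label{thm:Main}
$\DFT$ is equivalent to each of $\UCc$, $\UCTcC$, and $\UCTc$.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:Cantor}, \ref{prop:Forward},
and~\ref{prop:Converse}.
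\end{proof}

\end{document}
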